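# Radiative Corrections to the Decay $\tau\to\pi(K)\nu_\tau$ from Euclidean QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The virtual $O(\alpha)$ correction to $R_{\tau/P}=\Gamma(\tau\to P\nu_\tau(\gamma))/\Gamma(P\to\mu\nu_\mu(\gamma))$, $P=\pi,K$, has so far been obtained from hadronic models. We express it exactly through quantities of Euclidean QCD: the spacelike form factor of the meson, and a two-current correlator at two meson momenta, $0$ and $0.6$ GeV. No inverse problem arises, and the position space integrals converge exponentially. We also derive the behaviour of the photon-inclusive correction for a heavy tau, to all orders in $\alpha_s\ln m_\tau$. Its leading term is $\delta R_{\tau/P}\simeq(\alpha/6\pi)\ln m_\tau^2$. We do not evaluate the correlators, and so we quote no new numerical value for $\delta R_{\tau/P}$.

## 1 Introduction

### 1.1 Lowest Order Prediction

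Let $M$ be the mass of the meson $P$. Its decay constant and the CKM element drop out of the ratio

$$R_{\tau/P}=\frac{m_\tau^3}{2Mm_\mu^2}\,\frac{(1-M^2/m_\tau^2)^2}{(1-m_\mu^2/M^2)^2}\,\big(1+\delta R_{\tau/P}\big).\tag{1}$$

The theoretical accuracy of this test of lepton universality is therefore that of the radiative correction $\delta R_{\tau/P}$.

### 1.2 Radiative Corrections of the Order $O(\alpha)$

We split the correction into a point meson part and structure dependent parts from real and virtual photons,

$$\delta R_{\tau/P}=\delta R_{\rm pt}+\delta R_{\rm rSD}+\delta R_{\rm vSD}.\tag{2}$$

The first term is known in closed form [1,2]. It equals $1.05\%$ for the pion and $1.67\%$ for the kaon, and for large $m_\tau$ it behaves as $\frac{\alpha}{2\pi}\cdot\frac32\ln m_\tau^2$. The second is the rate of an observable process minus its bremsstrahlung part.

The third term is the main difficulty. Decker and Finkemeier [1] matched a meson dominance model to the parton model and found $\delta R_{\tau/\pi}=(0.16\pm0.14)\%$ and $\delta R_{\tau/K}=(0.90\pm0.22)\%$. Arroyo-Ureña et al. [2] argued that these errors are too small. With a resonance Lagrangian they obtained $(0.18\pm0.57)\%$ and $(0.97\pm0.58)\%$, where the errors come mostly from unknown counterterms.

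For electrons and muons, lattice QCD has removed this kind of model dependence [3,4]. The correlator of two currents is integrated against a known kernel in position space. As we will see, for the tau this kernel grows faster than the correlator decays. Lattice strategies have been proposed for inclusive tau decays [5], but we know of none for the exclusive ones.

In Sec. 2 we treat the radiative decay. In Sec. 3 we construct a convergent Euclidean formula for $\delta R_{\rm vSD}$, Eq. (24), and derive the heavy tau limit, Eq. (28). The first result uses locality, the hadron spectrum, the operator product expansion and the dispersion relation for the meson form factor. The second also assumes collinear factorization at large spacelike and timelike momenta. We use the local Fermi interaction, massless neutrinos and isospin symmetric QCD.

## 2 The Radiative Decay $\tau\to P\nu_\tau\gamma$

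### 2.1 The Hadronic Tensor

By time reversal, we may replace the tau decay by $\nu_\tau P^-\to\tau^-$. Both decays in (1) then involve the same tensor,

$$h^{\mu\nu}(k)=-\frac if\int d^4x\,e^{ikx}\langle0|T\,j^\mu(x)J^\nu(0)|P^-(p)\rangle,\qquad k_\mu h^{\mu\nu}=p^\nu .\tag{3}$$

Here $j$ is the electromagnetic current, $J$ is the weak current, and $\langle0|J^\nu|P^-\rangle=fp^\nu$. We define

$$r=p-k,\qquad Q_1=-k^2,\qquad Q_2=M^2-r^2 ,$$

so that $Q_1$ and $Q_2$ have the dimension of a squared mass. The point meson tensor and the remainder are

$$h_{\rm pt}^{\mu\nu}=g^{\mu\nu}+\frac{(2p-k)^\mu r^\nu}{Q_2},\qquad h_{\rm SD}=h-h_{\rm pt}.\tag{4}$$

Let $n$ be the null vector along the neutrino momentum with $n\cdot p=1$, and put $\lambda=k\cdot n$. To avoid sign conventions for the $\epsilon$ tensor, we write

$$\tfrac12{\rm Tr}\,[\gamma^\mu\not a\,\gamma^\nu\not b\,P_R]=S^{\mu\nu}(a,b)+A^{\mu\nu}(a,b).$$

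Here $S^{\mu\nu}=a^\mu b^\nu+a^\nu b^\mu-g^{\mu\nu}a\cdot b$, and $A$ is antisymmetric. With a dot denoting full contraction,

$$\left.\begin{matrix}S(a,b)\cdot S(c,d)\\ A(a,b)\cdot A(c,d)\end{matrix}\right\}=2\big[(a\cdot c)(b\cdot d)\pm(a\cdot d)(b\cdot c)\big].\tag{5}$$

### 2.2 The Form Factors at Large $t$

For a real photon, with $t=r^2$ and up to terms proportional to $k^\mu$,

$$h_{\rm SD}^{\mu\nu}=F_A(t)\,(k\cdot p\,g^{\mu\nu}-p^\mu k^\nu)-F_V(t)\,A^{\mu\nu}(k,p).\tag{6}$$

At large virtualities the photon is emitted from one of two collinear quarks [6]. Let $\phi(u)$ be the normalized distribution amplitude in the momentum fraction $u$ of the $d$ or $s$ quark, and set

$$\phi_\pm(u)=\tfrac23\phi(1-u)\pm\tfrac13\phi(u),\qquad \langle g\rangle_\pm=\int_0^1du\,\phi_\pm(u)\,g(u).$$

The two tree diagrams give

$$h^{\mu\nu}\simeq\int_0^1du\,\frac{\phi_+(u)\,S^{\mu\nu}(up-k,p)-\phi_-(u)\,A^{\mu\nu}(k,p)}{-(up-k)^2},\tag{7}$$

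which satisfies the Ward identity in (3). Comparing with (4) and (6) at $k^2=0$, we find

$$c_A\equiv-tF_A\simeq\langle1/u\rangle_+-2,\qquad c_V\equiv-tF_V\simeq\langle1/u\rangle_- .\tag{8}$$

### 2.3 The Invariant Mass Spectrum

Consider $M^2\ll t\ll m_\tau^2$ in the gauge $n\cdot\epsilon=0$. Emission from the tau and the transverse components of the weak current are then power suppressed. What remains is $\epsilon_\mu n_\nu h^{\mu\nu}$.

Let $\xi=-\lambda/(1-\lambda)$ be the photon's share of the $P\gamma$ momentum. For helicity states, $\epsilon_\mu n_\nu A^{\mu\nu}(k,p)=\pm\lambda\,\epsilon\cdot p$. Hence

$$\epsilon_\mu n_\nu h^{\mu\nu}=\frac{2(1-\lambda)\,\epsilon\cdot p}{Q_2}\Big[1+\frac\xi2(c_A\pm c_V)\Big].$$

The prefactor is the point meson amplitude, which gives the usual spectrum $\frac{\alpha}{2\pi}\frac{dt}{t}\,\frac{2(1-\xi)}{\xi}d\xi$. We multiply it by the helicity average of the squared bracket, subtract the point meson term and integrate over $\xi$:

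$$\frac{t}{\Gamma_0}\frac{d\Gamma_{\rm SD+INT}}{dt}=\frac{\alpha}{2\pi}\Big[{\rm Re}\,c_A+\frac{|c_A|^2+|c_V|^2}{12}\Big].\tag{9}$$

The quadratic terms agree with the small $t/m_\tau^2$ limit of the spectra in [7]. By (8), the bracket does not vanish at large $t$. Structure dependent radiation therefore contributes a term proportional to $\ln m_\tau^2$.

## 3 Virtual Corrections

Let $\ell$ and $m$ be the momentum and mass of the charged lepton. In both decays

$$\ell=p+\tfrac12\Delta\,n,\qquad\Delta=m^2-M^2,\qquad D\equiv(\ell-k)^2-m^2=-Q_2-\Delta\lambda .$$

The lepton self-energy is contained in $\delta R_{\rm pt}$. Photons attached twice to the hadrons give a factor independent of $m$. Only the exchange between lepton and hadrons is left [1,4].

Its lepton line is $\bar u(2\ell^\mu-\gamma^\mu\not k)\gamma^\nu P_Lu_\nu/D$. For a massless left-handed neutrino there is a single invariant amplitude, so we can project on the Born term with a trace. This yields

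$$L^{\mu\nu}=2\ell^\mu n^\nu-S^{\mu\nu}(k,n)-A^{\mu\nu}(k,n),\tag{10}$$

$$\delta R_{\rm vSD}=-\frac{\alpha}{2\pi}\big[I\big]_{\tau-\mu},\qquad I(m)=\int_k\frac{L\cdot h_{\rm SD}}{k^2D},\qquad\int_k\equiv\int\frac{d^4k}{i\pi^2}.\tag{11}$$

The symbol $[\;]_{\tau-\mu}$ means the value at $m=m_\tau$ minus that at $m=m_\mu$. We multiply the photon propagator by $\Lambda^2/(\Lambda^2-k^2)$ and let $\Lambda\to\infty$ after taking this difference.

### 3.1 The Meson Pole

Let $F_P$ be the electromagnetic form factor of the meson, and define

$$B^{\mu\nu}=F_P(k^2)\frac{(2p-k)^\mu r^\nu}{Q_2},\qquad\bar h=h-B.$$

The tensor $\bar h$ has no one-meson intermediate state, and

$$h_{\rm SD}^{\mu\nu}=-g^{\mu\nu}+(F_P-1)\frac{(2p-k)^\mu r^\nu}{Q_2}+\bar h^{\mu\nu}.\tag{12}$$

From (10) and $2(\ell-k)\cdot r=D+m^2+r^2$ we obtain

$$g_{\mu\nu}L^{\mu\nu}=2(1+\lambda),\qquad(2p-k)_\mu r_\nu L^{\mu\nu}=(2m^2+D)(1-\lambda)+2r^2.\tag{13}$$

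In the first term of (12), a Feynman parameter $z$ replaces $\lambda$ by $z$. This term contributes $-3\ln(\Lambda^2/m^2)$ to $I$, up to a constant.

In the second term we insert $\lambda=-(Q_2+D)/\Delta$:

$$\frac{(2m^2+D)(1-\lambda)+2r^2}{DQ_2}=\frac{1-\lambda}{Q_2}+\frac{2(m^2+M^2)}{DQ_2}+\frac{2M^2}{\Delta D}+\frac{2m^2}{\Delta Q_2}.$$

The first fraction on the right does not depend on $m$. The others multiply a function of $k^2$ alone, so we need only their averages over the Euclidean directions of $k$. With $\beta_m=\sqrt{1+4m^2/Q_1}$, these are

$$\frac1{Q_2}\to\frac{2}{Q_1(1+\beta_M)},\qquad\frac1D\to\frac{-2}{Q_1(1+\beta_m)},\qquad\frac1{DQ_2}\to\frac{-1}{Q_1\Delta}\ln\frac{1+\beta_m}{1+\beta_M}.\tag{14}$$

The last follows by combining the two denominators, since $(p+z(\ell-p))^2=M^2+z\Delta$. The second term of (12) thus gives $\int\frac{dQ_1}{Q_1}(1-F_P)\,w$, where

$$w(Q_1)=\frac2\Delta\left[\frac{2m^2}{1+\beta_M}-\frac{2M^2}{1+\beta_m}-(m^2+M^2)\ln\frac{1+\beta_m}{1+\beta_M}\right].\tag{15}$$

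At large $Q_1$ we have $w=2+O(1/Q_1)$, so the difference of the two leptons converges.

As a check, replace $h_{\rm SD}$ in (11) by $h_{\rm pt}$ and introduce a photon mass $m_\gamma$. Up to terms independent of $m$,

$$\int\frac{dQ_1\,w}{Q_1+m_\gamma^2}=\frac{4M^2}{\Delta}\ln\frac mM-2\,\frac{m^2+M^2}{\Delta}\ln\frac mM\,\Big(\ln\frac mM+2\ln\frac M{m_\gamma}\Big).$$

Adding the $g^{\mu\nu}$ term and the lepton self-energy, we recover the complete lepton mass dependence of the known point meson result, Eq. (2.32) of the second paper in [2].

### 3.2 Rotation of the Photon Energy

We now turn to $\bar h$. In the meson rest frame we rotate the $k^0$ contour to the imaginary axis and keep the lepton pole. This step is familiar from box diagrams in beta decay and electron scattering [8].

The meson is stable, so the singularities of $\bar h$ lie in the second and fourth quadrants, as do the photon poles. Only the lepton pole

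$$k^0=\ell^0-E',\qquad E'=\sqrt{m^2+(\vec\ell-\vec k)^2},$$

can be crossed. This happens when it lies at $k^0>0$, that is, when $Q_2>Q_1$. At the pole, $k$ is a difference of two momenta on the same mass shell, so $Q_1>0$.

The residue of $1/D$ is $-1/(2E')$. For a scalar integrand $G/D$, the pole therefore contributes $-\frac2\pi\int d^4k\,\delta(D)\,G$. Let $\theta$ be the angle between $\vec k$ and $\vec n$. Then

$$\lambda=\frac{k^0-|\vec k|\cos\theta}{M},\qquad\int d\cos\theta\,\delta(D)=\frac{M}{|\Delta||\vec k|},\qquad|\vec k|\,d|\vec k|\,dk^0=\frac{dQ_1dQ_2}{4M}.$$

The condition $|\cos\theta|\le1$ selects the region

$$\Omega_m:\qquad0<Q_1<Q_2,\qquad m^2Q_2^2\le Q_1\Delta(\Delta+Q_2).\tag{16}$$

It is bounded by $Q_2<\Delta^2/M^2$, and $dQ_1dQ_2/Q_1$ is integrable over it. We obtain

$$\int_k\frac{L\cdot\bar h}{k^2D}=\int\frac{d^4k_E}{\pi^2}\,\frac{L\cdot\bar h}{k^2D}\bigg|_{k^0=ik_4}+\frac1{|\Delta|}\int_{\Omega_m}\frac{dQ_1dQ_2}{Q_1}\,L\cdot\bar h\,\bigg|_{\lambda=-Q_2/\Delta}.\tag{17}$$

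To test (17), replace $L\cdot\bar h$ by a function of $k^2$, and take $m>M$ and $Q_1<\Delta^2/M^2$. The two terms then contribute $M^2/(m^2\Delta)$ and $(1+\beta_m)/(2m^2)-1/\Delta$ to the average of $-1/D$. Their sum agrees with (14).

The last integrand in (17) is a Lorentz scalar. Each point of $\Omega_m$ may therefore be evaluated in a frame of its own, and this is the freedom we will use.

### 3.3 Long Distance Part

Let $C^{\mu\nu}(x)$ be $-1/f$ times the matrix element in (3), taken at Euclidean time $x_4$ with Minkowski components of the currents. Let $\bar C$ be the same function with the Euclidean transform of $B$ subtracted. Wherever the integral converges,

$$\bar h^{\mu\nu}(k)=\int d^4x\;e^{k^0x_4-i\vec k\cdot\vec x}\;\bar C^{\mu\nu}(x).\tag{18}$$

The subtraction needs $F_P$ only at spacelike momenta. Indeed, the contour that inverts (18) for $B$ can be moved to ${\rm Re}\,k^0=0$. It crosses at most the meson pole, where $k^2\le0$.

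Let $M_1$ be the lightest mass in the channel of momentum $k$. Let $M_2$ be the lightest mass in the channel of momentum $r$, not counting $P$ itself. For the pion, $G$ parity gives $(M_1,M_2)=(2m_\pi,3m_\pi)$ for the axial weak current and $(3m_\pi,2m_\pi)$ for the vector current. We treat the two currents separately. For the kaon we use $(2m_\pi,m_K+m_\pi)$ for both.

We need the decay of $\bar C$ in all directions, for a meson of any energy $E$. The difference of the retarded and advanced versions of $\bar h$ has two properties.

First, its Fourier transform vanishes at spacelike $x$. For $h$ this is locality. For $B$ it follows from the dispersion relation for $F_P$, because the retarded $B$ is a product of retarded propagators and a polynomial.

Second, it vanishes unless $k$ is forward with $k^2\ge M_1^2$, or $r$ is forward with $r^2\ge M_2^2$. The one-meson term has cancelled. The other singularities of $B$, which is purely axial, lie in these two sets because $M_1\le2M$ and $M_2\le M+M_1$.

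For $M_1+M_2>M$, the Jost–Lehmann–Dyson theorem [9] states that such a distribution has the form

$$\int d^4y\,d\sigma^2\;\psi(y,\sigma)\;{\rm sgn}(k^0-y^0)\,\delta\big((k-y)^2-\sigma^2\big).$$

The tempered distribution $\psi$ is supported where $y$ and $p-y$ lie in the closed forward cone and

$$\sigma\ge\max\Big(0,\;M_1-\sqrt{y^2},\;M_2-\sqrt{(p-y)^2}\Big).$$

The two sheets of each hyperboloid belong to the two time orderings. Up to a constant factor, therefore,

$$\bar C(x)=\int d^4y\,d\sigma^2\,\psi(y,\sigma)\,e^{-y^0x_4+i\vec y\cdot\vec x}\,G_\sigma(x),$$

where $G_\sigma=O(e^{-\sigma|x|})$ is the free Euclidean propagator.

On the support, $y^0\ge\sqrt{y^2}$ and $E-y^0\ge\sqrt{(p-y)^2}$. For any real $\omega$ this gives

$$\sigma-|\omega-y^0|\;\ge\;\eta(\omega)\equiv\min\,(M_1-\omega,\;M_2-E+\omega).\tag{19}$$

The support in $y$ is compact, large $\sigma$ is damped exponentially, and derivatives in $\psi$ produce only powers of $|x|$. Hence, for $0<\eta'<\eta(\omega)$ and large $|x|$,

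$$\big|e^{\omega x_4}\,\bar C(x)\big|\le{\rm const}\cdot e^{-\eta'|x|}.\tag{20}$$

At short distances the operator product expansion gives $\bar C=O(|x|^{-3})$, up to logarithms. Thus (18) converges absolutely for $E-M_2<{\rm Re}\,k^0<M_1$.

We can now see why the method for light leptons does not carry over. The Fourier transform of $1/(k^2D)$ is proportional to

$$\int_0^1dz\;e^{z(\ell^0x_4-i\vec\ell\cdot\vec x)}K_0(zm|x|).$$

It grows like $e^{(\ell^0-m)x_4}$ for $x_4>0$ and falls only as a power for $x_4<0$. To control the threshold states, one would need both $\ell^0-m<M_1$ and $E<M_2$. These conditions limit the relative rapidity of tau and pion to $2.32$ for the axial current and $1.99$ for the vector current. Its actual value is $\ln(m_\tau/m_\pi)=2.54$, so no frame will do. For the kaon the limit is $1.29$ against an actual $1.28$, which leaves almost no margin.

### 3.4 The Euclidean Formula

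We show that two frames cover all of $\Omega_\tau$ within the range of (20). Take a meson momentum $\vec p$ with $E<M_1+M_2$, and put

$$\omega_0=\tfrac12(E+M_1-M_2),\qquad\eta=\eta(\omega_0)=\tfrac12(M_1+M_2-E),\qquad s=2p\cdot k=Q_2-Q_1 .$$

We require that $\eta\le M_2-M$ and, with $\Delta=m_\tau^2-M^2$ and $b=2|\vec p|/\sqrt\Delta$, that

$$\frac{\Delta(1-b)^2}{2b}\le2E\omega_0,\qquad\frac{(M-m_\mu)^2}{2M}\le\omega_0.\tag{21}$$

In Sec. 3.6 we verify these conditions for $|\vec p|=0.6$ GeV.

*Points with $s\le2M\omega_0$.* Here we keep the meson at rest, so that $k^0=s/2M$ lies in $[0,\omega_0]$. By (19), the decay rate is at least $\eta$. The second condition in (21) places all of $\Omega_\mu$ in this class, since $k^0\le\ell^0-m_\mu=(M-m_\mu)^2/2M$ there.

*Points with $s>2M\omega_0$.* Here we give the meson the momentum $\vec p$ and choose

$$k^0=\omega_0,\qquad|\vec k|=\sqrt{Q_1+\omega_0^2},\qquad\vec p\cdot\vec k=E\omega_0-\tfrac12s.\tag{22}$$

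We must show that a real $\vec k$ exists, that is, $|E\omega_0-s/2|\le|\vec p||\vec k|$. One direction is immediate:

$$E\omega_0-\tfrac12s\le(E-M)\omega_0\le|\vec p||\vec k|.$$

For the other, (16) and $0<\Delta<m_\tau^2$ give $Q_2^2\le Q_1(\Delta+Q_2)$. This is equivalent to $s^2\le Q_1(\Delta-s)$. Consequently

$$\sqrt{Q_1}\ge\frac{s}{\sqrt{\Delta-s}}\ge\frac s{\sqrt\Delta}\Big(1+\frac s{2\Delta}\Big),$$

$$s-2|\vec p||\vec k|\le(1-b)s-\frac{bs^2}{2\Delta}\le\frac{\Delta(1-b)^2}{2b}\le2E\omega_0 .$$

So (22) can be satisfied, and the decay rate is again $\eta$.

In the rest frame, $n=(1,\hat n)/M$, with $\cos\theta$ fixed by $\lambda=-Q_2/\Delta$. In the moving frame we use its image under a Lorentz transformation that takes the pair $(p,k)$ to (22). The azimuth of $n$ does not affect $L\cdot\bar h$.

Let $\Omega_\tau^<$ and $\Omega_\tau^>$ be the two classes of points. For a part $\Omega$ of either lepton's region, with its own $L$ and $\Delta$ and in its own frame, define

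$$U_{\mu\nu}[\Omega](x)=\frac1{|\Delta|}\int_\Omega\frac{dQ_1dQ_2}{Q_1}\,L_{\mu\nu}\,e^{k^0x_4-i\vec k\cdot\vec x}.$$

The two kernels are then

$$K^{(0)}=\int\frac{d^4k_E}{\pi^2}\,e^{ik_4x_4-i\vec k\cdot\vec x}\Big[\frac{L}{k^2D}\Big]_{\tau-\mu}+U[\Omega_\tau^<]-U[\Omega_\mu],\qquad K^{(p)}=U[\Omega_\tau^>].\tag{23}$$

In the first term we use the same $n$ for both leptons. The kernels contain no hadronic information other than masses.

It remains to justify exchanging the $k$ and $x$ integrals. The weights in $U$ are integrable, so these terms are bounded by a constant times $\max(1,e^{\omega_0x_4})$ at rest and $e^{\omega_0x_4}$ in the moving frame. The bound (20) then applies.

The weight in the first term of $K^{(0)}$ is locally integrable. It is $O(k^{-3})$ at the origin, and $D$ vanishes only on a surface of codimension two. At large $k$ it is $O(k^{-4})$, because $L$ depends on $m$ only through $\Delta\,n^\mu n^\nu$, and $[1/D]_{\tau-\mu}=O(k^{-3})$.

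This weight therefore lies in $\mathcal L^1+\mathcal L^{5/4}$, and the regulated weights converge to it there. By the Hausdorff–Young inequality its transform lies in $\mathcal L^\infty+\mathcal L^5$. At rest, $\bar C$ lies in $\mathcal L^1\cap\mathcal L^{5/4}$, with exponentially small tails in both norms. Hölder's inequality gives absolute convergence and allows $\Lambda\to\infty$.

Collecting the three terms of (12), we arrive at

$$\boxed{\begin{aligned}\delta R_{\rm vSD}=-\frac{\alpha}{2\pi}\bigg\{&3\ln\frac{m_\tau^2}{m_\mu^2}+\int_0^\infty\frac{dQ_1}{Q_1}\big(1-F_P(-Q_1)\big)\,[w]_{\tau-\mu}\\&+\int d^4x\;K^{(0)}\cdot\bar C_{\vec0}+\int d^4x\;K^{(p)}\cdot\bar C_{\vec p}\bigg\}.\end{aligned}}\tag{24}$$

The subscript on $\bar C$ is the meson momentum. The formula is exact in $m_\tau$, $m_\mu$ and $M$. Restricting the $x$ integrals to $|x|<X$ changes it by $O(e^{-\eta'X})$ for any $\eta'<\eta$.

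Only pure QCD correlators appear in (24). Suppose that in a box of side $L_s$ they are modified by $O(e^{-c_1L_s+c_2|x|})$, as is usual in a massive theory. Choosing $X/L_s$ fixed and small enough then makes the total error exponentially small in $L_s$.

### 3.5 Short Distance Corrections

We now take $m=m_\tau$ much larger than the hadronic scale. Logarithms of $m$ in $I(m)$ come from two ranges of momenta.

*Momenta $k\gg m$.* Since $\langle1\rangle_+=1$ and $\langle1\rangle_-=\frac13$, Eqs. (7) and (10) reduce to

$$h\to\frac{S(k,p)+\frac13A(k,p)}{k^2},\qquad L\to-S(k,n)-A(k,n).$$

Using (5) and the angular average $\lambda\,k\cdot p\to k^2/4$, we get $L\cdot h\to-\frac52-\frac12=-3$. The self-energy of the lepton and the corrections on the hadronic side then complete this to Sirlin's logarithm [10].

For $h_{\rm pt}$, Eq. (13) gives the coefficient $3-\frac12-2=\frac12$. This range therefore contributes

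$$I_{\rm UV}=-\tfrac72\ln(\Lambda^2/m^2).\tag{25}$$

*Photons collinear to the meson, with $k_\perp$ between the hadronic scale and $m$.* Here $L^{\mu\nu}/D\to-n^\mu n^\nu/\lambda$, and

$$n\cdot h\cdot n=\Big\langle\frac{2(u-\lambda)}{-(k-up)^2}\Big\rangle_+,\qquad n\cdot h_{\rm pt}\cdot n=\frac{(2-\lambda)(1-\lambda)}{-(k-p)^2}.$$

Because $n^2=0$, a Feynman parameter gives

$$\int_k\frac{g(\lambda)}{k^2(k-up)^2}=\frac1u\int_0^ud\lambda\,g(\lambda)\int\frac{dk_\perp^2}{k_\perp^2}.$$

With $\phi$ taken at the scale $k_\perp$, we obtain

$$\begin{aligned}I_{\rm coll}&=\int^{m^2}\frac{dk_\perp^2}{k_\perp^2}\bigg\langle\int_0^1\frac{d\lambda}{\lambda}\Big[2\Big(1-\frac\lambda u\Big)\theta(u-\lambda)-(2-\lambda)(1-\lambda)\Big]\bigg\rangle_+\\&=\int^{m^2}\frac{dk_\perp^2}{k_\perp^2}\Big(2\langle\ln u\rangle_++\frac12\Big).\end{aligned}\tag{26}$$

The dependence on $\langle\ln u\rangle_+$ agrees with the QED anomalous dimension of the distribution amplitude found by Beneke et al. [11].

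Both endpoints, $\lambda\to0$ and $u\to0$, are harmless in (26). Photons of hadronic virtuality add no further logarithm either. To see this, consider the part of $\Omega_\tau$ with $Q_1$ of hadronic size and $Q_2\gg Q_1$. There (7) tends to the point meson value $n\cdot h\cdot n=2/Q_2$, so that

$$n\cdot h_{\rm SD}\cdot n=O(Q_2^{-2})+O(1/\Delta).$$

The first term is integrable at large $Q_2$. The second is power suppressed, because $Q_2\lesssim m\sqrt{Q_1}$ in this part of (16).

From (25) and (26),

$$m^2\frac{dI}{dm^2}=4+2\langle\ln u\rangle_+.\tag{27}$$

We add the coefficient $\frac32$ from $\delta R_{\rm pt}$ and the real emission (9), whose logarithmic integral ends at $t\sim m_\tau^2$. Up to power corrections, the result is

$$\boxed{\begin{aligned}m_\tau^2\frac{d\,\delta R_{\tau/P}}{dm_\tau^2}&=\frac{\alpha}{2\pi}\big[\gamma+O(\alpha_s)\big],\\ \gamma&=-\frac52-2\langle\ln u\rangle_++c_A+\frac{c_A^2+c_V^2}{12}.\end{aligned}}\tag{28}$$

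Here $c_A$ and $c_V$ are given by (8), and $\phi$ is taken at the scale $m_\tau$.

Now expand $\phi=6u(1-u)\big[1+\sum_{j\ge1}a_jC_j^{3/2}(2u-1)\big]$. The $j$-th term of the expansion has moments $3(-1)^ja_j$ with $1/u$ and $3(-1)^ja_j/[j(j+3)]$ with $-\ln u$. Thus

$$c_A=1+3\sum_{\rm even}a_j+\sum_{\rm odd}a_j,\qquad c_V=1+\sum_{\rm even}a_j+3\sum_{\rm odd}a_j,$$

$$-2\langle\ln u\rangle_+=\frac53+\sum_{\rm even}\frac{6a_j}{j(j+3)}+\sum_{\rm odd}\frac{2a_j}{j(j+3)}.$$

For three flavours the coefficients evolve as $a_j\propto\alpha_s^{\kappa_j}$ [6], with

$$\kappa_j=\frac4{27}\bigg[4\sum_{i=1}^{j+1}\frac1i-3-\frac2{(j+1)(j+2)}\bigg].$$

Integrating (28) therefore sums all terms of order $\alpha\,\alpha_s^N\ln^{N+1}m_\tau$. All $a_j$ tend to zero, so $\gamma\to-\frac52+\frac53+1+\frac16=\frac13$. With $Y=\ln(m_\tau^2/\Lambda_{\rm QCD}^2)$,

$$\delta R_{\tau/P}=\frac{\alpha}{6\pi}\,Y+O(\alpha Y^{1-\kappa}).\tag{29}$$

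The exponent is $\kappa=\kappa_2=50/81$ for the pion and $\kappa=\kappa_1=32/81$ for the kaon.

### 3.6 Numerical Results

We take $m_\tau=1.777$, $m_\mu=0.106$, $m_\pi=0.140$, $m_K=0.494$ and $|\vec p|=0.600$, all in GeV. The table lists the quantities of Sec. 3.4, in GeV or GeV$^2$.

| Channel | $E$ | $\omega_0$ | $\Delta(1-b)^2/2b$ | $2E\omega_0$ | $(M-m_\mu)^2/2M$ | $\eta$ |
|---|---|---|---|---|---|---|
| $\pi$, axial | 0.616 | 0.238 | 0.241 | 0.293 | 0.004 | 0.042 |
| $\pi$, vector | 0.616 | 0.378 | 0.241 | 0.466 | 0.004 | 0.042 |
| $K$ | 0.777 | 0.212 | 0.183 | 0.329 | 0.152 | 0.068 |

In every row (21) holds and $0<\eta\le M_2-M$. This establishes (24) at the physical masses.

The guaranteed rates $\eta$ are small, because they are set by the multi-pion thresholds. For orientation, inserting the $\rho$, $\omega$ and $a_1$ masses in (19) at the same $\omega_0$ gives $0.54$ GeV for the axial and $0.40$ GeV for the vector pion correlator. We have not estimated the statistical cost of a lattice calculation.

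The result of [2] corresponds to a value $9\pm5$ for the curly bracket in (24) for the pion. Computing this bracket to $\pm0.5$ would fix $\delta R_{\rm vSD}$ to $\pm0.06\%$, without a hadronic model or a matching scale.

Equation (24) does not cover real photons. For $t<M_2^2$, their form factors follow from the same correlator at fixed $\vec k$, as in [12]. Above this threshold they describe decays such as $\tau\to\rho\nu_\tau\to\pi\gamma\nu_\tau$, which must be measured or excluded by a cut. Models put the whole of $\delta R_{\rm rSD}$ between $0.05\%$ and $0.15\%$ for the pion [1,2,13].

Finally, we compare (28) with the logarithms used earlier. The short distance logarithm of [1,14] on its own corresponds to $\gamma=-2$, and a point meson gives $\gamma=\frac32$. In QCD the limit is $\frac13$, or $-\frac56$ if structure dependent radiation is left out. For a pion with only $a_2\ne0$,

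$$\gamma=\frac13+\frac{64}{15}a_2+\frac56a_2^2 .$$

The law (29) leaves a constant term undetermined, so it does not predict $\delta R_{\tau/P}$ at the physical tau mass. It does provide a condition that any model of the correction should satisfy as $m_\tau$ is increased. At the physical mass, the virtual correction is given by (24).
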